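\documentclass[conference,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Fisher Information Orders Generalized Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

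\begin{abstract}
We show that high-dimensional generalized linear models are ordered, as statistical experiments, by their Fisher information matrices. Suppose one model has at least $1+\eps$ times the information of another at every parameter, and all leverages are at most $\ell\le c/\log n$. Then data from the first model can be converted into data from the second, without knowledge of the parameter, with total variation error $e^{-c/\ell}$. The designs and the response distributions may both differ. In particular, a logistic regression with a regular design and $n\gtrsim d\log d$ observations has a randomized estimator whose entire $d$-dimensional law is close to a Gaussian centered at the truth. Its minimax risk, for every constraint set and every bounded loss, lies between those of two linear models. The leverage condition is sharp up to the constant. The proof uses a saddlepoint expansion to all orders, whose terms are bounded independently of the dimension by Grothendieck's inequality.
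\end{abstract}

\section{Introduction and Main Results}

In a generalized linear model (GLM) with parameter $\theta\in\Theta\subseteq\R^d$, one observes independent responses $(X_i)_{i\in S}$ with joint density
\begin{equation}\label{eq:glm}
f(x;\theta)=\prod_{i\in S}h_i(x_i)\exp\big(x_i\ip{m_i}{\theta}-\Phi_i(\ip{m_i}{\theta})\big).
\end{equation}
The vectors $m_i\in\R^d$ are the rows of a fixed design matrix, and any known scale parameter has been absorbed into the response and the cumulant function $\Phi_i$. The Fisher information is
\[
\I(\theta)=\sum_{i\in S}\Phi_i''(\ip{m_i}{\theta})\,m_im_i^\top .
\]
Quadratic $\Phi_i$ give the Gaussian linear model. Its information is a constant matrix $Q$, and by sufficiency it amounts to one observation from $\mathcal N(\theta,Q^{-1})$. We denote this experiment by $\Lin(Q)$.

Lee and Courtade \cite{lc} proved that, among GLMs with a given design and $\Phi''\le L$, the linear model has the smallest $L_2$ minimax risk over the unit ball, up to a universal constant. Their proof sees the model only through its Fisher information. This raises a more basic question. Does Fisher information decide which of two GLMs is more favorable, whatever the statistical task? The notion that makes this precise is due to Blackwell and Le Cam \cite{blackwell,lecam}.

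\begin{definition}
The deficiency of $\cE=(P_\theta)_{\theta\in\Theta}$ with respect to $\cE'=(P'_\theta)_{\theta\in\Theta}$ is
\[
\delta(\cE,\cE'):=\inf_{\mathsf K}\sup_{\theta\in\Theta}\|P_\theta\mathsf K-P'_\theta\|_{\rm TV},
\]
where the infimum is over Markov kernels.
\end{definition}

For any loss with values in $[0,1]$, every risk function attainable in $\cE'$ is attainable in $\cE$ to within $\delta(\cE,\cE')$. For linear models the question has a classical answer: $\delta(\Lin(Q),\Lin(Q'))=0$ on $\R^d$ if and only if $Q'\preceq Q$ \cite{ht}. We prove the counterpart for GLMs.

Let $\cE$ and $\cE'$ be two models of the form \eqref{eq:glm}, called the \emph{source} and the \emph{target}. Their rows are indexed by disjoint sets $S$ and $S'$, with $n=|S|+|S'|$, and their information matrices are $\I(\theta)\succ0$ and $\I'(\theta)$.

\begin{assumption}\label{as}
There is $A\ge1$ such that the following holds for all $\theta\in\Theta$. For each $i\in S\cup S'$, the function $\Phi_i$ is finite within distance $1/A$ of $\ip{m_i}{\theta}$ and extends holomorphically to the closed disc of that center and radius. The maxima $w_i$ of $|\Phi_i''|$ over these discs satisfy
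\[
w_i\le A,\qquad \sum_{i\in S\cup S'}w_im_im_i^\top\preceq A\,\I(\theta).
\]
\end{assumption}

\begin{remark}
The logistic cumulant satisfies $|\Phi''(x+z)|\le2\Phi''(x)$ for real $x$ and $|z|\le1/2$. So if $\I'\preceq\I$ and every response is logistic or Gaussian with unit variance, Assumption \ref{as} holds with $A=4$, for all designs and all $\Theta$. Poisson responses are covered when their linear predictors are bounded above. Any nondegenerate family is covered when its linear predictors stay in a compact subset of the interior of its natural parameter space.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm}
Let $\Theta$ be convex, let $0<\eps<1$, and let Assumption \ref{as} hold. Suppose that, for all $\theta\in\Theta$ and $i\in S\cup S'$,
\begin{equation}\label{eq:hyp}
\I'(\theta)\preceq(1-\eps)\,\I(\theta)\qquad\text{and}\qquad m_i^\top\I(\theta)^{-1}m_i\le\ell .
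\end{equation}
There is $c>0$, depending only on $A$ and $\eps$, such that if $\ell\le c/\log(2n)$, then
\[
\delta(\cE,\cE')\le e^{-c/\ell}.
\]
\end{theorem}

\begin{remark}
We call $m_i^\top\I(\theta)^{-1}m_i$ the leverage of row $i$. For regular designs it is of order $d/n$. The theorem then applies once $n\gtrsim d\log d$, with error $e^{-cn/d}$. Section \ref{sec:remarks} gives an example.
\end{remark}

Taking either model to be linear, we obtain a two-sided comparison. Write $\Risk(\cE)$ for the minimax risk over an arbitrary subset of $\Theta$, under an arbitrary loss with values in $[0,1]$.

\begin{corollary}\label{cor:sandwich}
Let a GLM $\cE$ satisfy Assumption \ref{as} (with $S'=\emptyset$) and have leverages at most $\ell$ on a convex set $\Theta$. Suppose $0\prec Q_-\preceq(1-\eps)\I(\theta)$ and $\I(\theta)\preceq(1-\eps)Q_+$ on $\Theta$. There is $c=c(A,\eps)>0$ such that if $\ell\le c/\log(2n)$, then $\delta(\Lin(Q_+),\cE)\le e^{-c/\ell}$, and $\cE$ admits a randomized estimator $\hat\theta$ with
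\begin{equation}\label{eq:gauss}
\sup_{\theta\in\Theta}\big\|\mathrm{Law}_\theta(\hat\theta)-\mathcal N(\theta,Q_-^{-1})\big\|_{\rm TV}\le e^{-c/\ell}.
\end{equation}
Consequently,
\[
\Risk(\Lin(Q_+))-e^{-c/\ell}\le\Risk(\cE)\le\Risk(\Lin(Q_-))+e^{-c/\ell}.
\]
\end{corollary}

The bound \eqref{eq:gauss} holds even when the data are binary. It allows any test, confidence set or shrinkage rule for a Gaussian mean to be used in a GLM with its guarantee intact. The two linear models can also be made to nearly coincide. In logistic regression, $e^{-\eps}\I(\theta_0)\preceq\I(\theta)\preceq e^{\eps}\I(\theta_0)$ on the set $\{\theta:\max_i|\ip{m_i}{\theta-\theta_0}|\le\eps\}$. This set carries almost all the mass of $\mathcal N(\theta_0,\I(\theta_0)^{-1})$ when $\ell\log n\to0$. For regular designs, local asymptotic normality therefore persists up to $d=o(n/\log n)$, provided a factor $1+o(1)$ is allowed in the noise level.

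For the class of models in \cite{lc}, the conclusion reads as follows.

\begin{corollary}\label{cor:lc}
Let $\cE$ have a full-rank design $M\in\R^{n\times d}$ and a common cumulant function with $\Phi''\le L$ on $\R$. Suppose the diagonal entries of $M(M^\top M)^{-1}M^\top$ are at most $\ell\le c/\log(2n)$.
\begin{enumerate}
\item[(a)] On $\Theta=\R^d$, we have $\delta\big(\Lin((1+\eps)LM^\top M),\cE\big)\le e^{-c/\ell}$.
\item[(b)] If $\Phi''\ge L_0>0$ on an interval that contains $\ip{m_i}{\theta}$ for all $i$ and $\theta\in\Theta$, then $\delta\big(\cE,\Lin((1-\eps)L_0M^\top M)\big)\le e^{-c/\ell}$.
\end{enumerate}
Here $c>0$ depends only on $\eps$, $L$ and, in (b), $L_0$.
\end{corollary}

Thus, for designs of small leverage, linear models are both the most and the least favorable GLMs, for every decision problem and with constant $1\pm\eps$. Finally, both conditions in \eqref{eq:hyp} are needed.

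\begin{proposition}\label{prop}
(a) Let $\Theta$ be convex, let Assumption \ref{as} hold, and let all leverages be at most $\ell\le(2A)^{-2}$. If $\theta\pm u\in\Theta$ and $u^\top\I(\theta)u=1$, then
\[
u^\top\I'(\theta)u\le1+C(A)\big(\ell+\sqrt{\delta(\cE,\cE')}\big).
\]
(b) Let $\cE$ be logistic regression on $\Theta=[-1,1]^d$, with each standard basis vector used $k$ times as a row. Then $\I(\theta)\succeq(k/6)I$, and all leverages are at most $6/k$. There is a universal $c>0$ such that, for $1\le k\le c\log d$,
\[
\delta\big(\cE,\Lin(d^{-1/2}I)\big)\ge\tfrac12-8d^{-1/4}.
\]
\end{proposition}

So at leverage $C/\log n$, with $C$ large, a GLM may be unable to simulate even a linear model with polynomially less information.

\subsection{Related Work}

Our starting point is \cite{lc}; see also \cite{lc2}. Those papers need no leverage condition, and they prove lower bounds for particular losses up to constants. Theorem \ref{thm} compares whole experiments, in both directions.

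For the exact comparison of experiments, including the use of convolution factors that motivates our kernel, see \cite{ht,torgersen}. The closest approximate result is that of Grama and Nussbaum \cite{gn}. They prove that a nonparametric GLM on a grid is asymptotically equivalent to Gaussian white noise, over H\"older balls of smoothness above $1/2$. We assume no structure on the design beyond leverage, and we give up a fraction $\eps$ of the information instead. Lou, Bresler and Pananjady \cite{lbp} simulate non-Gaussian observations from Gaussian ones, one coordinate at a time, with a polylogarithmic loss in signal-to-noise ratio. Here the loss is a factor $1-\eps$, and the source may be discrete.

Another line of work studies Gaussian approximation for specific procedures. For the maximum likelihood estimator and for the posterior, the general results require $d^2\ll n$ \cite{portnoy,lin,katsevich}. For a single real functional, bias correction goes further. The jackknife reaches $d^{3/2}\ll n$ \cite{lin}, and higher-order corrections \cite{koltchinskii,ck,bjw} reach nearly linear dimension in several models. These results do not give a Gaussian law for the full vector in total variation.

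Several ingredients of our proof are borrowed. The first two terms of our expansion give the saddlepoint approximation \cite{daniels} and Firth's adjusted score \cite{firth}. Equation \eqref{eq:sd} below is the Schwinger--Dyson equation for the effective action of field theory \cite{zj}. The norm that we put on formal series is modeled on those used for analytic symbols \cite{bk}. Cumulant expansions such as \eqref{eq:one2} are standard in Stein's method \cite{barbour}. Our contribution is to control this expansion by leverage alone, and to turn it into a Markov kernel that is accurate in total variation.

\subsection{Organization}
Section \ref{sec:prelim} fixes a normalization and proves two analytic lemmas. Theorem \ref{thm} is proved in Section \ref{sec:proof}, and the remaining statements in Section \ref{sec:rest}. Section \ref{sec:remarks} contains closing remarks.

\section{Derivation of the Comparison Theorem}

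We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $\|\cdot\|_{\rm op}$ for the operator norm. The bracket $\ip{\cdot}{\cdot}$ is bilinear, also on $\C^d$. The target rows are numbered $S'=\{1,\dots,N\}$, and $M\in\R^{n\times d}$ stacks the rows of both models. We put $P_\rho=\{z\in\C^n:\|z\|_\infty<\rho\}$.

\subsection{Preliminaries}\label{sec:prelim}

Our kernel will not depend on $\theta$, but we analyze it at a fixed $\theta\in\Theta$. Translate the parameter so that $\theta=0$, subtract its mean from each response, and change coordinates linearly so that $\I(0)=I$. Then $\Phi_i$ is the cumulant generating function of the law $\mu_i$ of the centered response. Write $\Phi_i'(z)=\sum_{k\ge1}\alpha_{k,i}z^k$ and $\Phi_i(z)=\sum_{k\ge2}\beta_{k,i}z^k$. The hypotheses give
\begin{equation}\label{eq:norm}
|m_i|^2\le\ell,\qquad\sum_iw_im_im_i^\top\preceq AI,\qquad|\alpha_{k,i}|,|\beta_{k,i}|\le w_iA^k,\qquad\int x^2e^{|x|/A}d\mu_i\le Bw_i .
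\end{equation}
The last bound follows from $\int x^2e^{vx}d\mu_i=(e^{\Phi_i})''(v)$ at $v=\pm1/A$.

Here and below, $B$ denotes constants that depend only on $A$ and $\eps$. We fix $r>0$ so small that every expression $Br$ below is as small as required. Constants $c,C$ may depend on $r$ as well. We take $\ell$ small in terms of $r$, and set
\[
K=\lfloor r^2/\ell\rfloor,\qquad\tau=\ell/r,\qquad R=\eps r/(32\ell).
\]
Then $K\tau\le r$, $K/R\le Br$ and $rR\le BK$. A quantity is \emph{moderate} if its size is at most $C(n/\ell)^C$, and \emph{negligible} if its size is at most $C(n/\ell)^Ce^{-c/\ell}$. When $\ell\log(2n)$ is small enough, a negligible quantity is at most $e^{-c'/\ell}$. It therefore suffices to construct a kernel with negligible error.

For a holomorphic function $F$ on a subset of $\C^n$, put $\nabla F(z)=F'(z)M$. This is the derivative of $\vartheta\mapsto F(z+M\vartheta)$ at $0$. The next lemma is what keeps the dimension out of our estimates.

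\begin{lemma}\label{lem:cauchy}
Let $F$ be holomorphic with values in a finite-dimensional Hilbert space, and let $|F|\le1$ on $z+P_s$. Then $|\nabla F(z)|\le\frac32\sqrt\ell/s$.
\end{lemma}
\begin{proof}
Let $G=\mathrm{Re}\,(F'(z)^*F'(z))\succeq0$. Cauchy's estimate gives $x^\top Gx\le s^{-2}$ for $x\in\{\pm1\}^n$. Grothendieck's inequality for positive semidefinite matrices \cite{nesterov} states that $\sum_{i,j}G_{ij}\ip{v_i}{v_j}\le\frac\pi2\max_{x\in\{\pm1\}^n}x^\top Gx$ for real vectors with $|v_i|\le1$. Apply it with $v_i=m_i/\sqrt\ell$.
\end{proof}

Given a $\C^d$-valued map $\Psi$ with $J=\nabla\Psi$ invertible, define
\[
DF=(\nabla F)J^{-1},\qquad D_uF=(DF)u,\qquad\partial_i=D_{m_i}.
\]
These are the derivatives in the coordinate $t=\Psi$ on each slice $z+M\C^d$. Suppose that $\|J^{-1}\|_{\rm op}\le2/\eps$ and $|F|\le1$ on $z+P_{ks}$. Applying Lemma \ref{lem:cauchy} $k$ times gives, at $z$,
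\begin{equation}\label{eq:der}
|\partial_i^kF|\le\ell^{k/2}|D^kF|\le\Big(\frac{3\ell}{\eps s}\Big)^k .
\end{equation}
With $s=\tau$, each derivative $\partial_i$ contributes a factor $Br$ and shrinks the polydisc by $\tau$. Also, \eqref{eq:norm} implies, for $\C^d$-valued $F$ and scalars $g_i$,
\begin{equation}\label{eq:frame}
\sum_iw_i|\partial_i^k\ip{m_i}{F}|^2\le A\ell^k|D^kF|^2,\qquad\Big|\sum_iw_ig_im_i\Big|^2\le A\sum_iw_i|g_i|^2 .
\end{equation}

The second lemma concerns a single response.

\begin{lemma}\label{lem:one}
Let $f$ be holomorphic on $\{|y|\le8R\}$ with $|f(y)|\le e^{18r|y|}$. Let $E$ be an interval with $[-R,R]\subseteq E\subseteq[-3R,3R]$. Then $|f^{(k)}(0)|\le(Br)^k$ for $k\le2K$, and the following two quantities are negligible:
\begin{align}
&\int_Ef\,d\mu_i-\sum_{k=0}^K\frac{f^{(k)}(0)}{k!}\int x^kd\mu_i,\label{eq:one1}\\
&\int_E\Big(xf(x)-\sum_{k=1}^K\alpha_{k,i}f^{(k)}(x)\Big)d\mu_i(x).\label{eq:one2}
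\end{align}
\end{lemma}
\begin{proof}
Cauchy's estimate with radius $2Rk/K$ gives $|f^{(k)}(x)|\le(Br)^ke^{18r|x|}$ for $|x|\le4R$ and $k\le2K$. Hence the Taylor polynomial $q$ of degree $K$ satisfies $|q^{(k)}(y)|\le(Br)^ke^{Br|y|}$ on $\C$. In particular, $|f-q|\le B^K$ for $|y|\le8R$. By the Schwarz lemma there is $\kappa\in(0,1)$, independent of $r$, such that $|f-q|\le2^{-K}$ for $|y|\le2\kappa R$. It follows that $|(f-q)^{(k)}(x)|\le(Br)^k2^{-K}$ for $|x|\le\kappa R$ and $k\le K$.

Both quantities vanish when $(f,E)$ is replaced by $(q,\R)$. For \eqref{eq:one2}, this follows by comparing coefficients of $v$ in $\int xe^{vx}d\mu_i=\Phi_i'(v)\int e^{vx}d\mu_i$. The replacement costs $C2^{-K}$ on $\{|x|\le\kappa R\}$. Elsewhere it costs at most $C\int_{|x|>\kappa R}(1+|x|)e^{Br|x|}d\mu_i$, which is negligible by \eqref{eq:norm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

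The idea is as follows. The statistic $t_0=\sum_{i\in S}X_im_i$ is sufficient for the source. Suppose that the difference between the cumulant functions of the two models were itself the cumulant function of a density. Then $t_0$ would be distributed as the target statistic plus an independent remainder. We could draw the target data from their conditional law given the sum, which does not involve $\theta$. By \eqref{eq:hyp} the difference is convex, but in general it is not a cumulant function. We construct an approximate density for it, and show that the conditional law still works when it is fed the possibly discrete $t_0$.

\smallskip\noindent{\bf Step 1: The remainder.}
We subtract the target rows one at a time. For $a\in[0,N]$, let $\sigma_i(a)=1$ for $i\in S$, and $\sigma_j(a)=-\min\{1,(a-j+1)_+\}$ for $j\in S'$. By \eqref{eq:hyp},
\[
\eps I\preceq H_a:=\sum_i\sigma_i(a)\Phi_i''(0)m_im_i^\top\preceq I .
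\]
Formally, a density $p(t)$ with cumulant function $\sum_i\sigma_i\Phi_i(\ip{m_i}{\cdot})$ satisfies $tp=\sum_i\sigma_im_i\Phi_i'(-\partial_i)p$. We put $z=-M\,\mathrm{grad}\log p$ and regard $t$ as an unknown function of $z$. This motivates the equation
\begin{equation}\label{eq:sd}
\bm\Psi=\sum_i\sigma_i(a)\,m_i\,\Phi_i'(\cZ_i)1,\qquad\cZ_i:=z_i-\hbar\partial_i,
\end{equation}
for a formal power series $\bm\Psi=\sum_k\hbar^k\bm\Psi^{[k]}(z)$. Here $\partial_i$ is built from $\bm\Psi$ itself, and $1$ is the constant function. For holomorphic $f$, the operator $f(\cZ_i)$ is defined by
\[
f(\cZ_i)F=\sum_k\frac{f^{(k)}(z_i)}{k!}\,\big[(\cZ_i-\zeta)^kF\big]_{\zeta=z_i}.
\]
The $k$th term is $O(\hbar^{\lceil k/2\rceil})$, since each factor $z_i-\zeta$ must be differentiated in order to survive. So each order in $\hbar$ is a finite sum. This definition agrees with the usual one for polynomials, and identities for polynomials extend to holomorphic $f$ by Taylor approximation.

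The coefficient of $\hbar^k$ on the right of \eqref{eq:sd} involves only $\bm\Psi^{[0]},\dots,\bm\Psi^{[k-1]}$. Hence \eqref{eq:sd} has a unique solution wherever $J^{[0]}=\sum_i\sigma_i\Phi_i''(z_i)m_im_i^\top$ is invertible. For a series $F$, let $\overline F=\sum_{k\le K}F^{[k]}$. Define
\[
\Psi_a=\overline{\bm\Psi},\qquad b_a=\overline{\Phi_j(\cZ_j)1}\quad\text{for }j-1<a<j .
\]
A dot will denote the derivative in $a$.

\begin{lemma}\label{lem:formal}
The functions $\Psi_a$ and $b_a$ are holomorphic on $P_{19r}$. Let $Z_{k,i}=(z_i-\partial_i)^k1$, with $\partial_i$ built from $\Psi_a$. The following hold on $P_{18r}$.
\begin{enumerate}
\item[(i)] The matrix $\nabla\Psi_a$ is symmetric, and $\|\nabla\Psi_a-H_a\|_{\rm op}\le\eps/2$.
\item[(ii)] We have $\dot\Psi_a=-(\nabla b_a)^\top$, $|b_a|\le1$ and $|\nabla b_a|\le C\sqrt\ell$.
\item[(iii)] Both $\Psi_a-\sum_i\sigma_im_i\sum_{k=1}^K\alpha_{k,i}Z_{k,i}$ and $b_a-\sum_{k=2}^K\beta_{k,j}Z_{k,j}$ are negligible.
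\item[(iv)] We have $|\Psi_a(0)|\le B\sqrt{n_0}$, where $n_0$ is the number of non-Gaussian rows.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $J$, $D$ and $\partial_i$ refer to the formal series.

\emph{Identities.} The commutator $[D_u,D_v]$ is a combination of the components of $\nabla$. It annihilates $\bm\Psi$, because $D_u\bm\Psi=u$. Since $J$ is invertible, the commutator vanishes. With $\Omega=J^{-1}-J^{-\top}$, we get
\[
[\cZ_i,\cZ_l]=\hbar\,m_i^\top\Omega m_l,\qquad[\ip{u}{\bm\Psi},f(\cZ_i)]=\hbar\ip{u}{m_i}f'(\cZ_i).
\]
Let $\mathcal A_u=\sum_i\sigma_i\ip{u}{m_i}\Phi_i'(\cZ_i)$ and $\mathcal L_u=\ip{u}{\bm\Psi}-\mathcal A_u$. Equation \eqref{eq:sd} says that $\mathcal L_u1=0$. The commutator $[\ip{u}{\bm\Psi},\mathcal A_v]$ is symmetric in $u$ and $v$, so $[\mathcal L_u,\mathcal L_v]=[\mathcal A_u,\mathcal A_v]$. If $\Omega=O(\hbar^k)$, then
\[
0=[\mathcal L_u,\mathcal L_v]1=\hbar\,u^\top J^{[0]}\Omega J^{[0]}v+O(\hbar^{k+2}),
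\]
and so $\Omega=O(\hbar^{k+1})$. Hence $J$ is symmetric and the operators $\cZ_i$ commute.

Next let $j-1<a<j$, and put $\bm b=\Phi_j(\cZ_j)1$ and $\xi=J^{-1}(\dot{\bm\Psi}+(\nabla\bm b)^\top)$. The derivation $D_*F=\dot F-(DF)\dot{\bm\Psi}$ annihilates $\bm\Psi$, and it commutes with each $D_u$ by the argument above. The operator $\mathcal T=\hbar D_*+\Phi_j(\cZ_j)-\bm b$ satisfies
\[
\mathcal T1=0,\qquad[\mathcal T,\cZ_i]=-\hbar\ip{m_i}{\xi},\qquad[\mathcal T,\ip{u}{\bm\Psi}]=-\hbar\ip{u}{m_j}\Phi_j'(\cZ_j).
\]
In $[\mathcal T,\mathcal L_u]$, the last expression cancels the term that comes from $\dot\sigma_j=-1$. So if $\xi=O(\hbar^k)$, then
\[
0=[\mathcal T,\mathcal L_u]1=-\sum_i\sigma_i\ip{u}{m_i}[\mathcal T,\Phi_i'(\cZ_i)]1=\hbar\,u^\top J^{[0]}\xi+O(\hbar^{k+2}).
\]
Hence $\xi=0$. The identities $J=J^\top$ and $\dot{\bm\Psi}=-(\nabla\bm b)^\top$ are linear, so they survive truncation.

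\emph{Estimates.} On series modulo $\hbar^{K+1}$, use the norm
\[
\|F\|=\max_{k\le K}\ (k+1)^24^k\sup_{P_{20r-k\tau}}|F^{[k]}|,
\]
with operator norms for the Jacobians and their inverses. Then $\|FG\|\le B\|F\|\|G\|$. Lemma \ref{lem:cauchy} gives $\|\hbar\nabla F\|\le Br\ell^{-1/2}\|F\|$ for Hilbert-valued $F$. Fix $\kappa\le\eps/4$, independent of $r$, so small that $\|J-H_a\|\le\kappa$ implies $\|J^{-1}\|\le B$ by a Neumann series.

We claim that the right side of \eqref{eq:sd}, as a map of $\bm\Psi$, preserves the condition $\|J-H_a\|\le\kappa$. Under this condition, $\|\hbar DF\|\le Br\ell^{-1/2}\|F\|$ and $\|\cZ_iF\|\le Br\|F\|$. We may therefore expand $\Phi_i'(\cZ_i)=\sum_k\alpha_{k,i}\cZ_i^k$. The terms with $k=1$ have total Jacobian $H_a$. For the others, let $u\in\C^d$ be a unit vector. Since $[D_u,\cZ_i]=\ip{m_i}{J^{-1}u}$, the Leibniz rule gives
\[
D_u(\cZ_i^k1)=\sum_{l=0}^{k-1}\binom{k}{l+1}(\cZ_i^{k-1-l}1)\,(-\hbar\partial_i)^l\ip{m_i}{J^{-1}u}.
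\]
The factor $\cZ_i^{k-1-l}1$ has norm at most $(Br)^{k-1-l}$, uniformly in $i$. By the first bound in \eqref{eq:frame}, the last factor, viewed as a vector indexed by $i$ with weights $w_i$, has norm at most $B(Br)^l$. The second bound in \eqref{eq:frame} now yields
\[
\Big\|D_u\sum_i\sigma_im_i\alpha_{k,i}\cZ_i^k1\Big\|\le B(Br)^{k-1}.
\]
Take the supremum over $u$, multiply by $J$, and sum over $k\ge2$. The result is at most $Br\le\kappa$, which proves the claim.

Iterate the map starting from $\sum_i\sigma_i\alpha_{1,i}z_im_i$. After $K+1$ steps we reach the solution modulo $\hbar^{K+1}$, so the solution obeys all these bounds. Since $|\overline F|\le2\|F\|$ on $P_{19r}$, we obtain (i) and $|b_a|\le1$. Lemma \ref{lem:cauchy} completes (ii). The function $\overline{\Phi_i'(\cZ_i)1}$ is bounded by $Bw_i$, and it vanishes at $0$ for a Gaussian row. So (iv) follows from \eqref{eq:frame}.

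\emph{Truncation.} On $P_{19r}$ we have $|\overline{FG}-\overline F\,\overline G|\le B4^{-K}\|F\|\|G\|$. In particular, $\overline{J^{-1}}$ is within $B4^{-K}$ of $(\nabla\Psi_a)^{-1}$. Also, $\overline{\hbar\nabla F}=\nabla\overline F-\nabla F^{[K]}$. Let $\bar\partial_i$ be the operator built from $\Psi_a$. These facts give
\[
\big|\overline{\cZ_iF}-(z_i-\bar\partial_i)\overline F\big|\le Br4^{-K}\|F\|\quad\text{on }P_{19r-\tau}.
\]
Telescoping with \eqref{eq:der}, we get $|\overline{\cZ_i^k1}-Z_{k,i}|\le k(Br)^k4^{-K}$ on $P_{18r}$ for $k\le K$. For $k>K$ we have $|\overline{\cZ_i^k1}|\le2(Br)^k$. Summing against $\alpha_{k,i}$ or $\beta_{k,j}$ proves (iii).
\end{proof}

\noindent{\bf Step 2: The kernel.}
Return briefly to the original coordinates. The coefficients of $\bm\Psi$ at a point are determined by the derivatives of the $\Phi_i$ at that point. They transform covariantly under the normalization of Section \ref{sec:prelim}. Hence $\vartheta\mapsto\Psi_a(M\vartheta)$ is defined, without reference to the true parameter, on the convex set
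\[
\{\vartheta\in\R^d:\|M(\vartheta-\theta)\|_\infty<18r\text{ for some }\theta\in\Theta\}.
\]
Its Jacobian is positive definite by Lemma \ref{lem:formal}(i), so it is injective. Let $g_a$ be its inverse.

The kernel starts from $t_0=\sum_{i\in S}X_im_i$. For $j=1,\dots,N$, it computes $\hat x_j=\Phi_j'(\ip{m_j}{g_{j-1}(t_{j-1})})$ and draws $X_j$ from the density proportional to
\begin{equation}\label{eq:kernel}
h_j(x)\exp\Big(\int_{\hat x_j}^x\ip{m_j}{g_j(t_{j-1}-ym_j)}\,dy\Big)\,\mathbf 1\{|x-\hat x_j|\le2R\}.
\end{equation}
It then sets $t_j=t_{j-1}-X_jm_j$. The output is $(X_1,\dots,X_N)$. If some expression is undefined, the output is a fixed arbitrary vector. This procedure commutes with our normalization, which we now resume.

By Lemma \ref{lem:formal}(i), the map $\vartheta\mapsto\Psi_a(M\vartheta)$ is also injective on the convex set $\mathcal D=\{\vartheta\in\C^d:M\vartheta\in P_{18r}\}$, and its inverse Jacobian has norm at most $2/\eps$. From now on, $g_a$ denotes this local inverse. At real points it agrees with the inverse used by the kernel. Put $\hat z_a(t)=Mg_a(t)$, with the convention $\|\hat z_a(t)\|_\infty=\infty$ where it is undefined.

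Suppose that $\|\hat z_a(t)\|_\infty\le16r$, that $y\in\C$ has $|y|\le8R$, and that $|a'-a|\le1$. Continuing the inverse along a segment shows that $\hat z_{a'}(t+ym_i)$ is defined, with
\begin{equation}\label{eq:move}
\|\hat z_{a'}(t+ym_i)-\hat z_a(t)\|_\infty\le2\ell|y|/\eps+C\ell|a'-a|\le r .
\end{equation}

By symmetry of the Jacobian, $\Psi_0(M\vartheta)$ is the gradient of a function $\Gamma_0$ on $\mathcal D$ with $\Gamma_0(0)=0$. By Lemma \ref{lem:formal}(ii), the function $\Gamma_a(\vartheta)=\Gamma_0(\vartheta)-\int_0^ab_s(M\vartheta)ds$ has gradient $\Psi_a(M\vartheta)$. Our approximate density is
\[
p_a(t)=\exp\big(\Gamma_a(g_a(t))-\ip{g_a(t)}{t}\big).
\]
The exponent is stationary in $g_a(t)$, and therefore
\begin{equation}\label{eq:p}
\mathrm{grad}\log p_a=-g_a,\qquad(-\partial_i)^kp_a=Z_{k,i}(\hat z_a)\,p_a,\qquad\dot p_a=-b_a(\hat z_a)\,p_a .
\end{equation}
If $\|\hat z_{j-1}(t_{j-1})\|_\infty\le16r$, then $|\hat x_j|\le R$. In that case \eqref{eq:kernel} is the law proportional to $p_j(t_{j-1}-xm_j)\,d\mu_j(x)$ on an interval $E$ of the kind in Lemma \ref{lem:one}. The next lemma identifies the normalizing constant.

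\begin{lemma}\label{lem:conv}
Let $t$ be real with $\|\hat z_{j-1}(t)\|_\infty\le16r$, and let $E$ be as in Lemma \ref{lem:one}. Then
\[
\int_Ep_j(t-xm_j)\,d\mu_j(x)=(1+\eta)\,p_{j-1}(t),\qquad\text{with $\eta$ negligible.}
\]
\end{lemma}
\begin{proof}
For $s\in[0,1]$, let $f_s(y)=p_{j-1+s}(t-ym_j)/p_{j-1}(t)$. By \eqref{eq:move} and \eqref{eq:p}, the function $f_s/e$ satisfies the hypothesis of Lemma \ref{lem:one}. By \eqref{eq:p} and Lemma \ref{lem:formal}(iii),
\[
\frac{d}{ds}f_s=-\sum_{l\le K}\beta_{l,j}f_s^{(l)}+\varrho_s,
\]
where $\varrho_s$ is a negligible multiple of a function that satisfies the same hypothesis. Write $e^{s\Phi_j(v)}=\sum_ke_k(s)v^k$. Then $|e_k|\le BA^k$ and $e_k'=\sum_l\beta_{l,j}e_{k-l}$. The function $F(s)=\sum_{k\le K}e_k(s)f_s^{(k)}(0)$ therefore has derivative
\[
F'(s)=-\sum_{k,l\le K<k+l}e_k\beta_{l,j}f_s^{(k+l)}(0)+\sum_{k\le K}e_k\varrho_s^{(k)}(0).
\]
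This is negligible, by the derivative bound in Lemma \ref{lem:one}. Finally, $F(0)=1$, and $F(1)$ differs negligibly from $\int_Ef_1d\mu_j$ by \eqref{eq:one1}.
\end{proof}

\noindent{\bf Step 3: Integration by parts.}
The true law of $t_0$ may be singular with respect to $p_0(t)dt$. We show that it nevertheless obeys the same integration by parts formula, even after conditioning on the output.

For $x\in[-R,R]^n$, let $t_j=\sum_{i\in S}x_im_i-\sum_{i\le j}x_im_i$. For $a\in\{0,N\}$, define
\[
\nu_a(x)=\max_{0\le j\le a}\|\hat z_j(t_j)\|_\infty,\qquad W_a(x)=p_a(t_a)/p_0(t_0).
\]
By \eqref{eq:move}, if $\nu_a(x)\le16r$, then changing one coordinate of $x$ changes $\nu_a$ by at most $r$. Let $\E_S[F;\mathcal G]$ denote the integral of $F\mathbf 1_{\mathcal G}$ over the source coordinates, against the measures $\mu_i$ restricted to $[-R,R]$. The target coordinates are held fixed.

A function $G(z,z')$ on $P_\rho^2=P_\rho\times P_\rho$ will be evaluated at $(\hat z_0(t_0),\hat z_a(t_a))$. Its derivative in $t_0$ is $DG$, where $D$ is now the sum of the operator of $\Psi_0$ acting on $z$ and the operator of $\Psi_a$ acting on $z'$. The bounds \eqref{eq:der} and \eqref{eq:frame} remain valid, with $6$ in place of $3$.

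\begin{lemma}\label{lem:ibp}
Let $G:P_{12r}^2\to\C^d$ be holomorphic with $|G|\le1$. Then
\[
\Big|\E_S\big[W_a\big(\ip{g_a(t_a)}{G}-\tr DG\big);\,\nu_a\le5r\big]\Big|\le\kappa_1\E_S[W_a;\,4r\le\nu_a\le6r]+\kappa_2\E_S[W_a;\,\nu_a\le5r],
\]
where $\kappa_1\ge1$ is moderate and $\kappa_2$ is negligible.
\end{lemma}
\begin{proof}
Drop the subscript from $W_a$ and $\nu_a$. Write $F\approx0$ if $\E_S[WF;\nu\le5r]$ obeys a bound of the stated form. By \eqref{eq:p},
\[
\partial_i(Wg)=W\tilde\partial_ig,\qquad\tilde\partial_i:=\partial_i+z_i-z_i'.
\]
We first claim that, for $i\in S$ and scalar holomorphic $g$ with $|g|\le1$ on $P^2_{10r}$,
\begin{equation}\label{eq:row}
x_ig-\sum_{k=1}^K\alpha_{k,i}\tilde\partial_i^kg\approx0 .
\end{equation}
Fix the other coordinates, and consider the segment $x_i\in[-R,R]$. If $\nu>5r$ throughout, the segment contributes nothing. If $\nu\le5r$ on only part of it, then $4r\le\nu\le6r$ on all of it. Since $|\tilde\partial_i^kg|\le(Br)^k$ there, the contribution is covered by the term with $\kappa_1$. If $\nu\le5r$ throughout, apply \eqref{eq:one2} to $Wg/W|_{x_i=0}$ as a function of $x_i$. The hypothesis of Lemma \ref{lem:one} holds by \eqref{eq:move}, because $|\partial_i\log W|\le12r$. The contribution is a negligible multiple of $W|_{x_i=0}$, and $W|_{x_i=0}\le C\int_{-R}^RW\,d\mu_i$. This proves \eqref{eq:row}.

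Now let $F:P_{11r}^2\to\C^d$ be holomorphic with $|F|\le2$, and put $F_i=\ip{m_i}{F}$. We have $\sum_{i\in S}x_iF_i=\ip{t_0}{F}$ and $t_0=\Psi_0(\hat z_0(t_0))$. So Lemma \ref{lem:formal}(iii) and \eqref{eq:row} give
\begin{equation}\label{eq:diff}
\sum_{i\in S}\sum_{k=1}^K\alpha_{k,i}\big(Z_{k,i}F_i-\tilde\partial_i^kF_i\big)\approx0,
\end{equation}
where $Z_{k,i}=Z_{k,i}(z)$ is built from $\Psi_0$. The identity $(z_i'-\partial_i)(Z_{p,i}g)=Z_{p+1,i}g-Z_{p,i}\tilde\partial_ig$ telescopes to
\[
Z_{k,i}g-\tilde\partial_i^kg=(z_i'-\partial_i)\sum_{p+l=k-1}Z_{p,i}\tilde\partial_i^lg .
\]
Define
\[
\mathcal SG=\ip{g_a(t_a)}{G}-\tr DG,\qquad\mathcal R_qF=\sum_{i\in S}\alpha_{q+1,i}\,m_i\sum_{p+l=q}Z_{p,i}\tilde\partial_i^lF_i .
\]
Since $\mathcal S(gm_i)=(z_i'-\partial_i)g$, relation \eqref{eq:diff} reads $\mathcal S\big(\sum_{q<K}\mathcal R_qF\big)\approx0$.

It remains to solve $\sum_{q<K}\mathcal R_qF=G$ approximately. Note that $\mathcal R_0F=\I(0)F=F$. For $q\ge1$, use the expansion $\tilde\partial_i^lF_i=\sum_k\binom lk(\tilde\partial_i^{l-k}1)\partial_i^kF_i$ together with \eqref{eq:der} and \eqref{eq:frame}. For $1\le q<K$ and $11r\le\rho\le12r$, this gives
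\[
\sup_{P^2_{\rho-q\tau}}|\mathcal R_qF|\le(Br)^q\sup_{P^2_\rho}|F|\le4^{-q}\sup_{P^2_\rho}|F| .
\]
Set $F^{(0)}=G$ and $F^{(k)}=-\sum_{q=1}^k\mathcal R_qF^{(k-q)}$. By induction, $|F^{(k)}|\le2^{-k}$ on $P^2_{12r-k\tau}$. Then $F=\sum_{k<K}F^{(k)}$ is bounded by $2$ on $P^2_{11r}$, and on $P^2_{10r}$ we have
\[
\Big|\sum_{q<K}\mathcal R_qF-G\Big|\le\sum_{q,k<K\le q+k}4^{-q}2^{-k}\le4\cdot2^{-K}.
\]
On $\{\nu\le5r\}$ we have $|g_a(t_a)|^2\le An$. With \eqref{eq:der}, this shows that $\mathcal S$ maps the residual to a negligible function. Hence $\mathcal SG\approx0$.
\end{proof}

\noindent{\bf Step 4: Localization.}
We now show that the procedure stays where the preceding estimates apply.

\begin{lemma}\label{lem:start}
Under the source law, $\Pr(\|\hat z_0(t_0)\|_\infty>r)$ is negligible.
\end{lemma}
\begin{proof}
Write $z=\hat z_0(t_0)$, and let
\[
f=\min\Big\{3r,\ R^{-1}\log\sum_{j=1}^n2\cosh(Rz_j)\Big\},
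\]
with $f=3r$ where $z$ is undefined. Then $\min\{3r,\|z\|_\infty\}\le f\le\|z\|_\infty+\log(2n)/R$.

\emph{Concentration.} We claim that $\Pr(f>\E f+r/2)$ is negligible. Conditioning each $X_i$ on $[-R,R]$ preserves independence and changes the law negligibly, so we work under the conditioned law. Let $\pi_j$ be the probability weights proportional to $\cosh(Rz_j)$. Where $\|z\|_\infty<4r$, put
\[
a_{ij}=\sum_{k\ge0}\frac{(2R)^k}{k!}\big|\partial_i^k\ip{m_i}{J^{-1}m_j}\big|,\qquad V_i=\sum_j\pi_ja_{ij}^2,
\]
with $J=\nabla\Psi_0$. Elsewhere put $V_i=0$. By \eqref{eq:frame} and \eqref{eq:der} with $s=10r/k$, we have $\sum_iw_ia_{ij}^2\le B\ell$. Hence $\sum_iw_iV_i\le B\ell$.

Regard $f$ as a function of one coordinate $X_i=x\in[-R,R]$. Either $f$ is constant, or $\|z\|_\infty<4r$ on the whole segment. In the second case, fix a point $x_0$ of the segment. Since $\partial_iz_j=\ip{m_i}{J^{-1}m_j}$, Taylor's formula shows that $|\partial_iz_j|\le a_{ij}(x_0)$ on the whole segment. By \eqref{eq:move}, $\pi_j(x)\le e^{r|x-x_0|/8}\pi_j(x_0)$. Therefore
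\[
|f(x)-f(x_0)|^2\le|x-x_0|^2e^{r|x-x_0|/8}V_i(x_0),\qquad R|f(x)-f(x_0)|\le r|x-x_0|/16 .
\]
For a random variable $Y$ and a constant $y$, the variational formula for entropy gives $\Ent(e^Y)\le e^y\,\E[(Y-y)^2e^{|Y-y|}]$. Take $0\le\lambda\le R$ and $|x_0|\le2\sqrt{w_i}$. By \eqref{eq:norm}, the entropy in the $i$th coordinate satisfies
\[
\Ent_i(e^{\lambda f})\le C\lambda^2w_i\,e^{\lambda f(x_0)}V_i(x_0).
\]
Such points $x_0$ have probability at least $3/4$, by Chebyshev's inequality. Averaging over them gives $\Ent_i(e^{\lambda f})\le C\lambda^2w_i\E_i[e^{\lambda f}V_i]$. By tensorization of entropy, $\Ent(e^{\lambda f})\le C\ell\lambda^2\E e^{\lambda f}$. Herbst's argument then gives $\log\E e^{\lambda(f-\E f)}\le C\ell\lambda^2$; see \cite{blm} for these standard facts. The claim follows from Markov's inequality with $\lambda=c/\ell$.

\emph{Self-improvement.} Suppose that $\E f\le r/2$. By concentration, the conclusion of the lemma holds. Consequently the right side of Lemma \ref{lem:ibp} with $a=0$, where $W_0=1$, is negligible. Apply that lemma to $G=m_j(z_j/12r)^{2p-1}$, with $p=\lceil\log(2n)\rceil$. By H\"older's inequality, $u_j=\E_S[z_j^{2p};\nu_0\le5r]$ satisfies
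\[
u_j\le Bp\ell\,u_j^{1-1/p}+e^{-c/\ell},\qquad\text{and hence}\qquad u_j\le(2Bp\ell)^p+2e^{-c/\ell}.
\]
It follows that
\[
\E_S[\nu_0;\nu_0\le5r]\le\Big(\sum_ju_j\Big)^{1/(2p)}\le C\sqrt{p\ell}+Ce^{-c/(p\ell)}.
\]
So $\E f\le r/4$ when $\ell\log(2n)$ is small. We have shown that $\E f$ cannot lie in $(r/4,r/2]$.

\emph{Continuity.} For $s\in[0,1]$, enlarge the source by adding, for each $i\in S$, $n$ Gaussian rows with design vector $m_i$ and variance $s\Phi_i''(0)$. The information becomes $(1+ns)I$. After rescaling, \eqref{eq:norm} and \eqref{eq:hyp} hold at the origin with the same constants. There are at most $2n^2$ rows, so the preceding paragraph applies for every $s$.

The expectation $\E f$ is continuous in $s$. Indeed, realize the added responses as $\sqrt s$ times fixed Gaussian variables. Then $t_0$ and $\Psi_0$ are continuous in $s$. So is $z$, where it is defined, by the implicit function theorem. Where $z$ is undefined, compactness of $\{\vartheta:\|M\vartheta\|_\infty\le3r\}$ shows that $f=3r$ for all nearby $s$. Now use bounded convergence.

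At $s=1$, the rescaled rows satisfy $|m_i|\le\sqrt{\ell/n}$. Continuing the inverse along the segment from $\Psi_0(0)$ to $t_0$ gives
\[
\min\{3r,\|z\|_\infty\}\le B\sqrt{\ell/n}\;|t_0-\Psi_0(0)| .
\]
We have $\E|t_0|\le\sqrt d\le\sqrt n$, and $|\Psi_0(0)|\le B\sqrt n$ by Lemma \ref{lem:formal}(iv). So $\E f\le r/4$ at $s=1$, and therefore for every $s$. At $s=0$ the added rows change neither $g_0$ nor $\|z\|_\infty$. The lemma follows by concentration.
\end{proof}

\begin{lemma}\label{lem:path}
Except with negligible probability, the source data and the output of the kernel together form a point $x\in[-R,R]^n$ with $\nu_N(x)<3r$.
\end{lemma}
\begin{proof}
By \eqref{eq:norm} and Lemma \ref{lem:start}, we may condition on source data in $[-R,R]^S$ with $\|\hat z_0(t_0)\|_\infty\le r$. Stop the procedure at the first $j$ with $\|\hat z_j(t_j)\|_\infty\ge3r$. By \eqref{eq:move}, this norm is at most $4r$ at the stopping time. For a row $i$ and $\lambda=\pm R$, let
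\[
U_j=p_j(t_j-\lambda m_i)/p_j(t_j).
\]
By \eqref{eq:move} and \eqref{eq:p}, $|\log U_j-\lambda\,\hat z_j(t_j)_i|\le\ell R^2/\eps=rR/32$. Apply Lemma \ref{lem:conv} at $t_{j-1}$ and at $t_{j-1}-\lambda m_i$. Before stopping, it shows that the conditional mean of $U_j$ is $(1+\eta)U_{j-1}$, with $\eta$ negligible. So the final value of the stopped sequence has mean at most $2e^{33rR/32}$. If stopping occurs, one of the $2n$ sequences reaches $e^{95rR/32}$. This has probability at most $4ne^{-rR}$, which is negligible.

Finally, compare the interval used in \eqref{eq:kernel} with $E=[-R,R]$ in Lemma \ref{lem:conv}. It follows that each step before stopping has $|X_j|>R$ with negligible probability.
\end{proof}

\noindent{\bf Step 5: The law of the output.}
Write $W=W_N$ and $\nu=\nu_N$. Let $\mu'$ be the target law $\prod_{j\le N}\mu_j$, restricted to $[-R,R]^N$. By Lemma \ref{lem:conv}, the densities of the successive steps telescope. Thus, on $\{x\in[-R,R]^n:\nu\le16r\}$, the joint law of input and output has density $(1+\eta)W$ with respect to $\prod_i\mu_i$, with $\eta$ uniformly negligible. By Lemma \ref{lem:path},
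\begin{equation}\label{eq:mass}
\int\E_S[W;\nu<3r]\,d\mu'-1\quad\text{and}\quad\int\E_S[W;3r\le\nu\le16r]\,d\mu'\quad\text{are negligible.}
\end{equation}
Moreover, the output law is within negligible total variation of $\omega\,d\mu'$, where $\omega=\E_S[W;\nu\le5r]$. It remains to show that $\omega$ is nearly constant.

Fix $j\le N$ and all target coordinates except $x_j=u$. Write $W^u$, $\nu^u$ and $\omega(u)$ to display the dependence on $u$. Let $\mathsf e(u)$ be the right side of Lemma \ref{lem:ibp}, and let $\tilde\omega(u)=\E_S[W^u;\nu^0\le5r]$. By \eqref{eq:p},
\[
\tilde\omega'(u)=\E_S\big[W^u\ip{g_N(t_N)}{m_j};\,\nu^0\le5r\big].
\]
The events $\{\nu^0\le5r\}$ and $\{\nu^u\le5r\}$ differ only where $4r\le\nu^u\le6r$. Hence $|\tilde\omega(u)-\omega(u)|\le\mathsf e(u)$. For the same reason, Lemma \ref{lem:ibp} with the constant field $G=m_j$ gives $|\tilde\omega'(u)|\le2\mathsf e(u)$.

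If $\nu^u\le6r$, then for every $v\in[-R,R]$ we have $|\nu^v-\nu^u|\le r$ and $e^{-7r|v|}W^u\le e^{7r|u|}W^v$. Integrating over $v$ gives $\mathsf e(u)\le Ce^{7r|u|}\,\mathsf e_*$, where
\[
\mathsf e_*=\int_{-R}^R\Big(\kappa_1\E_S[W^v;3r\le\nu^v\le7r]+\kappa_2\E_S[W^v;\nu^v\le6r]\Big)d\mu_j(v).
\]
Consequently,
\[
|\omega(u)-\omega(0)|\le C(1+|u|)e^{7r|u|}\,\mathsf e_* .
\]
Integrate this against $\mu'$, using \eqref{eq:norm} and \eqref{eq:mass}. We find that $\omega$ is negligibly close in $L^1(\mu')$ to a function that does not depend on $x_j$.

Let $\Pi_j$ average out the $j$th coordinate, under $\mu_j$ conditioned on $[-R,R]$. These operators are contractions of $L^1(\mu')$. So each $\|\omega-\Pi_j\omega\|_1$ is negligible, and so is
\[
\|\omega-\Pi_1\cdots\Pi_N\omega\|_1\le\sum_{j\le N}\|\omega-\Pi_j\omega\|_1 .
\]
The function $\Pi_1\cdots\Pi_N\omega$ is a constant. It is negligibly close to $1$ by \eqref{eq:mass}, since $\mu'$ differs negligibly from the target law. Thus the output law is negligibly close to the target law. All constants were independent of $\theta$, and the proof of Theorem \ref{thm} is complete. \hfill$\square$

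\subsection{Proofs of the Remaining Statements}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{cor:sandwich}]
Let $k=\lceil1/\ell\rceil$. Realize $\Lin(Q)$ as a GLM with Gaussian responses of unit variance, whose design consists of $k$ copies of $(Q/k)^{1/2}$. Apply Theorem \ref{thm} to the pair $(\cE,\Lin(Q_-))$ and to the pair $(\Lin(Q_+),\cE)$. In both cases \eqref{eq:hyp} holds, and Assumption \ref{as} holds with constant $A+1$. There are at most $3n/\ell$ rows, and $\ell\log(6n/\ell)$ is small when $\ell\log(2n)$ is. For \eqref{eq:gauss}, apply least squares to the simulated Gaussian data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lc}]
Let $\varphi$ be the characteristic function of the centered response at natural parameter $x$. For $|y|\le L^{-1/2}$, we have $|\varphi(y)-1|\le1/2$, $|\varphi'(y)|\le\sqrt L$ and $|\varphi''(y)|\le L$. So $\Phi$ extends holomorphically to this strip, and
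\[
|\Phi''(x+iy)|=|(\log\varphi)''(y)|\le6L .
\]
Realize $\Lin(vM^\top M)$ with design $M$ and cumulant function $vz^2/2$. Then Assumption \ref{as} holds in both parts. In (b), we may enlarge $\Theta$ to the convex set of all parameters whose linear predictors lie in the given interval. Now apply Theorem \ref{thm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
(a) We have $|\ip{m_i}{u}|\le\sqrt\ell$. By Taylor expansion of the $\Phi_i$, the Hellinger affinity between $P_{\theta+u}$ and $P_{\theta-u}$ is $\exp(-\frac12u^\top\I(\theta)u+O(\ell))$. The same formula holds in $\cE'$, with $\I'$ in place of $\I$. A Markov kernel cannot decrease affinity. Moving each of two laws by $\delta$ in total variation changes their affinity by at most $2\sqrt{2\delta}$. Since $u^\top\I'(\theta)u\le A$, the claim follows.

(b) The bounds on information and leverage hold because $\Phi''\ge1/6$ on $[-1,1]$. Let $q\in\{k+1,k+2\}$ be odd, and let $u_j=\frac12+\frac{j}{5q}$ for $0\le j\le q$. Define two priors on $[-1,1]$ by placing mass $2^{1-q}\binom qj$ at $\mathrm{logit}(u_j)$, for odd $j$ and for even $j$ respectively. A $q$th difference annihilates polynomials of degree at most $k$. So the two priors give the same law to $k$ Bernoulli responses.

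Since $q$ is odd, $\mathrm{logit}^{(q)}(u)=(q-1)!\,(u^{-q}+(1-u)^{-q})\ge(q-1)!\,2^{q+1}$. The means of the priors therefore differ by at least
\[
4(q-1)!\,(5q)^{-q}\ge e^{-Ck}\ge d^{-1/8}.
\]
Under the two $d$-fold product priors, the data in $\cE$ have the same law. In $\Lin(d^{-1/2}I)$, the average of the coordinates has variance at most $2d^{-1/2}$ under each prior. By Chebyshev's inequality, the two laws there are at total variation distance at least $1-16d^{-1/4}$. Any kernel must miss one of them by half this amount.
\end{proof}

\subsection{Remarks}\label{sec:remarks}

First, consider logistic regression on the unit ball, with $n$ independent standard Gaussian rows. For $|\theta|\le1$ and $|v|=1$, the set $\{m:|\ip{m}{\theta}|\le2,\ |\ip{m}{v}|\ge1/2\}$ has Gaussian measure at least $1/2$. These sets form a class of VC dimension $O(d)$. So for $n\ge Cd$, with high probability, $\I(\theta)\succeq cnI$ on the whole ball and $\ell\le C(d+\log n)/n$. Once $n\ge Cd\log(2d)$, Corollary \ref{cor:sandwich} converts the $n$ binary responses into a draw from $\mathcal N(\theta,(C/n)I)$, with total variation error at most $\exp(-cn/(d+\log n))$.

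Second, the target in Theorem \ref{thm} need not be Gaussian, and it need not share the design of the source. For example, binary responses on one design can be turned into Poisson counts on another, as long as Assumption \ref{as} and \eqref{eq:hyp} hold with $\ell$ small.

Finally, our results are statistical. The kernel is explicit, but it uses an expansion of order $K\asymp1/\ell$, and we do not claim that it runs in polynomial time. We have also not tracked how $c$ depends on $\eps$. When $\ell\log n\to0$, the theorem allows $\eps\to0$ sufficiently slowly, and the optimal rate remains open.

\begin{thebibliography}{99}
\bibitem{lc} K.-Y. Lee and T. A. Courtade, ``Linear models are most favorable among generalized linear models,'' arXiv:2006.05492, 2020.
\bibitem{blackwell} D. Blackwell, ``Equivalent comparisons of experiments,'' \emph{Ann. Math. Statist.}, vol. 24, 1953.
\bibitem{lecam} L. Le Cam, ``Sufficiency and approximate sufficiency,'' \emph{Ann. Math. Statist.}, vol. 35, 1964.
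\bibitem{ht} O. H. Hansen and E. N. Torgersen, ``Comparison of linear normal experiments,'' \emph{Ann. Statist.}, vol. 2, 1974.
\bibitem{lc2} K.-Y. Lee and T. A. Courtade, ``Minimax bounds for generalized linear models,'' in \emph{Advances in Neural Information Processing Systems}, 2020.
\bibitem{torgersen} E. Torgersen, \emph{Comparison of Statistical Experiments}. Cambridge University Press, 1991.
\bibitem{gn} I. Grama and M. Nussbaum, ``Asymptotic equivalence for nonparametric generalized linear models,'' \emph{Probab. Theory Related Fields}, vol. 111, 1998.
\bibitem{lbp} M. Lou, G. Bresler, and A. Pananjady, ``Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs,'' arXiv:2510.07250, 2025.
\bibitem{portnoy} S. Portnoy, ``Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity,'' \emph{Ann. Statist.}, vol. 16, 1988.
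\bibitem{lin} L. Lin, F. Su, W. Mou, P. Ding, and M. J. Wainwright, ``When is it worthwhile to jackknife? Breaking the quadratic barrier for $Z$-estimators,'' arXiv:2411.02909, 2024.
\bibitem{katsevich} A. Katsevich, ``Improved dimension dependence in the Bernstein von Mises theorem via a new Laplace approximation bound,'' arXiv:2308.06899, 2023.
\bibitem{koltchinskii} V. Koltchinskii, ``Estimation of smooth functionals in high-dimensional models: bootstrap chains and Gaussian approximation,'' arXiv:2011.03789, 2020.
\bibitem{ck} W. Chang and A. K. Kuchibhotla, ``Sharp debiasing for smooth functional estimation in Banach spaces,'' arXiv:2604.01470, 2026.
\bibitem{bjw} S. Bonhomme, K. Jochmans, and M. Weidner, ``A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models,'' arXiv:2412.10304, 2024.
\bibitem{daniels} H. E. Daniels, ``Saddlepoint approximations in statistics,'' \emph{Ann. Math. Statist.}, vol. 25, 1954.
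\bibitem{firth} D. Firth, ``Bias reduction of maximum likelihood estimates,'' \emph{Biometrika}, vol. 80, 1993.
\bibitem{zj} J. Zinn-Justin, \emph{Quantum Field Theory and Critical Phenomena}, 4th ed. Oxford University Press, 2002.
\bibitem{bk} L. Boutet de Monvel and P. Kr\'ee, ``Pseudo-differential operators and Gevrey classes,'' \emph{Ann. Inst. Fourier}, vol. 17, 1967.
\bibitem{barbour} A. D. Barbour, ``Asymptotic expansions based on smooth functions in the central limit theorem,'' \emph{Probab. Theory Related Fields}, vol. 72, 1986.
\bibitem{nesterov} Yu. Nesterov, ``Semidefinite relaxation and nonconvex quadratic optimization,'' \emph{Optim. Methods Softw.}, vol. 9, 1998.
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\end{thebibliography}

\end{document}
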